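# A short proof of Le's theorem on compact Hankel operators on the polydisc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge 2$, and consider the Bergman space of the polydisc $\mathbb D^n$ with respect to a product of rotation-invariant measures whose supports reach the unit circle. T. Le proved that a Hankel operator with symbol continuous on $\overline{\mathbb D}^n$ is compact exactly when the symbol is a holomorphic function plus a function vanishing at the boundary. We give a self-contained one-page proof in the same generality. It uses one inequality, which comes from Fubini's theorem, and the Poisson formula.

## 1. Introduction

Let $\mathbb D$ be the open unit disc and $\mathbb T$ the unit circle. We write $\sigma$ for normalized Lebesgue measure on a torus of any dimension, and $r\cdot\zeta$ for the coordinatewise product. Let $\mu_1,\dots,\mu_n$ be Borel probability measures on $[0,1)$ such that

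$$
\mu_j([b,1))>0\qquad(0<b<1,\ 1\le j\le n). \tag{1}
$$

Define $\vartheta_j$ on $\mathbb D$ by $d\vartheta_j(r\zeta)=d\mu_j(r)\,d\sigma(\zeta)$. Put $\mu=\mu_1\times\dots\times\mu_n$ and $\vartheta=\vartheta_1\times\dots\times\vartheta_n$.

The Bergman space $A^2_\vartheta$ is the closure of the holomorphic polynomials in $L^2(\vartheta)$. Let $P$ be the orthogonal projection onto it. For bounded $f$, the Hankel operator $H_f:A^2_\vartheta\to L^2(\vartheta)$ is $H_fu=(I-P)(fu)$. Thus

$$
\|H_fu\|=\inf\{\|fu-p\| : p\text{ a holomorphic polynomial}\}, \tag{2}
$$

where unmarked norms are taken in $L^2(\vartheta)$. We write $\partial\mathbb D^n$ for the full topological boundary of the polydisc.

**Theorem** (Le [1, Theorem 4.3]). *Let $n\ge2$ and $f\in C(\overline{\mathbb D}^n)$, and suppose that $H_f$ is compact. Then there are a function $h\in C(\overline{\mathbb D}^n)$, holomorphic on $\mathbb D^n$, and a bounded function $g$ with $\lim_{z\to\partial\mathbb D^n}g(z)=0$, such that $f=h+g$ $\vartheta$-almost everywhere.*

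The converse is standard, and its proof is included in Section 4.

### Previous proofs

The only earlier proof I know in this generality is Le's, which was motivated by work of Ahern, Youssfi and Zhu [3] on Hardy–Sobolev spaces. In the numbering of the arXiv version of [1], it has five stages.

1. Decompose $L^2(\vartheta)$ into spaces of quasi-homogeneous functions, and show that compactness passes to each component $f_s$ of $f$ (Lemma 2.2, Proposition 4.1).
2. Diagonalize $H_{f_s}^*H_{f_s}$ and compute its eigenvalues (Lemma 3.1).
3. Take limits of these eigenvalues in several indices, and use the equality case of Hölder's inequality to determine $f_s$ on each boundary stratum. There are separate cases according to the signs of the entries of $s$ (Lemma 3.3, Theorem 3.4).
4. Reassemble the components by Fejér summation to obtain $h$.
5. Obtain $g$ from a lemma in [2].

For *volume measure*, other methods show that compactness forces the symbol to be holomorphic along the boundary. Čučković and Şahutoğlu [4, proof of Theorem 1] freeze one variable of the symbol at a point of $\mathbb T$ and test on normalized Bergman kernels concentrating at that point. This method is developed further in [5] and [6]. In particular, Theorem 1 of Le, Rodriguez and Şahutoğlu [6], applied to $H_f^*H_f$, shows that $H_f$ is compact if and only if $f$ is holomorphic on every face $\{z_j=\lambda\}$, $|\lambda|=1$. For convex and more general domains, see [7–11].

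Those results do not cover the Theorem. The measures $\mu_j$ may be purely atomic, so there is no closed formula for the kernel, and $H_f$ may depend only on the values of $f$ on a nowhere dense set.

### What is new

The contribution of this note is the proof. The idea of passing to a face by testing on a weakly null sequence in the transverse variable comes from the work just cited. Two observations make this idea work for all the measures above and remove the need for the five stages.

* The norm $\|H_fz_1^k\|$ controls a weighted mean square of one continuous scalar function, the distance from the slice $f(z_1,\cdot)$ to the Bergman space in the other variables. This is inequality (4) below. Unlike the kernel method, it needs no kernel estimate, splitting of the symbol, or factorization of $P$.
* The function $h$ can be written down at the start, as the Poisson integral of $f|_{\mathbb T^n}$. One dilation argument then shows both that it is holomorphic and that it matches $f$ where required.

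No result of [1]–[11] is used.

## 2. Two textbook facts

Both facts hold in every dimension $n\geq1$. We recall their proofs for completeness.

**(A) Poisson integrals.** For $\lambda\in\mathbb D$, let $\omega_\lambda$ be the probability measure $\frac{1-|\lambda|^2}{|\zeta-\lambda|^2}\,d\sigma(\zeta)$ on $\mathbb T$. For $\lambda\in\mathbb T$, let $\omega_\lambda$ be the unit mass at $\lambda$. For $z\in\overline{\mathbb D}^n$, put $\omega_z=\omega_{z_1}\times\dots\times\omega_{z_n}$.

*If $\varphi\in C(\mathbb T^n)$, then $z\mapsto\int\varphi\,d\omega_z$ is continuous on $\overline{\mathbb D}^n$. If $F$ is holomorphic near $\overline{\mathbb D}^n$, then $\int F\,d\omega_z=F(z)$.*

Indeed, $\int\zeta^k\,d\omega_\lambda=\lambda^k$ and $\int\bar\zeta^k\,d\omega_\lambda=\bar\lambda^k$ for $k\ge0$. So the first assertion holds for trigonometric polynomials and the second for holomorphic polynomials. Both pass to uniform limits.

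**(B) Holomorphic representatives.** *Every element of $A^2_\vartheta$ agrees $\vartheta$-a.e. with a holomorphic function on $\mathbb D^n$.*

Indeed, let $p$ be a holomorphic polynomial, and suppose $|z_j|\le a<b\le r_j<1$ for all $j$. Cauchy's formula gives $|p(z)|\le(1-a/b)^{-n}\int|p(r\cdot\zeta)|\,d\sigma(\zeta)$. Integrating over $r\in[b,1)^n$ gives

$$
\sup_{a\overline{\mathbb D}^n}|p|\le\frac{(1-a/b)^{-n}}{\mu([b,1)^n)}\,\|p\|. \tag{3}
$$

Hence polynomials that converge in $L^2(\vartheta)$ also converge locally uniformly, and the two limits agree a.e.

## 3. Proof of the Theorem

Let $K$ be the support of $\vartheta$ in $\overline{\mathbb D}^n$, and define

$$
h(z)=\int_{\mathbb T^n}f\,d\omega_z,\qquad g=(f-h)\mathbf 1_K .
$$

Then $h\in C(\overline{\mathbb D}^n)$ by (A), $g$ is bounded, and $f=h+g$ a.e. We must show that $h$ is holomorphic and that $g$ tends to $0$ at the boundary. Write $z=(\lambda,w)\in\overline{\mathbb D}\times\overline{\mathbb D}^{n-1}$ and $\vartheta=\vartheta_1\times\vartheta'$. Let $K'$ be the support of $\vartheta'$ in $\overline{\mathbb D}^{n-1}$.

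**Step 1. For every $\lambda\in\mathbb T$, the slice $f(\lambda,\cdot)$ belongs to $A^2_{\vartheta'}$.**

Let $\delta(\lambda)$ be the distance in $L^2(\vartheta')$ from $f(\lambda,\cdot)$ to $A^2_{\vartheta'}$. Since $f$ is uniformly continuous, $\delta$ is continuous on $\overline{\mathbb D}$. For any holomorphic polynomial $p$, the slice $p(\lambda,\cdot)$ lies in the linear space $A^2_{\vartheta'}$, so

$$
\|\lambda^kf(\lambda,\cdot)-p(\lambda,\cdot)\|_{L^2(\vartheta')}\ge|\lambda|^k\delta(\lambda).
$$

Square this, integrate in $\lambda$, and take the infimum over $p$. By (2),

$$
\frac{\|H_fz_1^k\|^2}{\|z_1^k\|^2}\ \ge\ \int_{\mathbb D}\delta^2\,d\nu_k,
\qquad\text{where}\quad
d\nu_k(\lambda)=\frac{|\lambda|^{2k}\,d\vartheta_1(\lambda)}{\|z_1^k\|^2}. \tag{4}
$$

The left side tends to $0$ as $k\to\infty$, because $H_f$ is compact and the functions $z_1^k/\|z_1^k\|$ are orthonormal. The $\nu_k$ are rotation-invariant probability measures whose mass moves to the circle: for $0<a<b<1$,

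$$
\nu_k(a\overline{\mathbb D})\le\frac{a^{2k}}{b^{2k}\mu_1([b,1))}\longrightarrow0 .
$$

So the right side of (4) tends to $\int_{\mathbb T}\delta^2\,d\sigma$. This integral is therefore zero, and by continuity $\delta=0$ on $\mathbb T$.

**Step 2. For every $\lambda\in\mathbb T$, the slice $h(\lambda,\cdot)$ is holomorphic on $\mathbb D^{n-1}$ and equals $f(\lambda,\cdot)$ on $K'$.**

By Step 1 and (B), $f(\lambda,\cdot)$ agrees $\vartheta'$-a.e. with a holomorphic function $F$ on $\mathbb D^{n-1}$. Both functions are continuous, so they agree on $K'\cap\mathbb D^{n-1}$. By (1) and rotation invariance, this set contains tori $r\cdot\mathbb T^{n-1}$ with $r\in(0,1)^{n-1}$ arbitrarily close to $(1,\dots,1)$. For such $r$, applying (A) to $w\mapsto F(r\cdot w)$ gives

$$
F(r\cdot w)=\int_{\mathbb T^{n-1}}f(\lambda,r\cdot\eta)\,d\omega_w(\eta),\qquad w\in\mathbb D^{n-1}.
$$

Letting $r\to(1,\dots,1)$ through these values, we obtain

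$$
F(w)=\int_{\mathbb T^{n-1}}f(\lambda,\eta)\,d\omega_w(\eta)=h(\lambda,w).
$$

Thus $h(\lambda,\cdot)$ is holomorphic. It equals $f(\lambda,\cdot)$ $\vartheta'$-a.e., and hence on all of $K'$ by continuity.

**Step 3. Conclusion.**

By Fubini's theorem,

$$
h(z_1,w)=\int_{\mathbb T}h(\lambda,w)\,d\omega_{z_1}(\lambda).
$$

The integrand is continuous, and it is holomorphic in $w$ by Step 2. So $h$ is holomorphic in every variable other than $z_1$. Since $K\subset\overline{\mathbb D}\times K'$, Step 2 also gives $f=h$ on $K\cap\{|z_1|=1\}$.

The same argument applies with any $z_j$ in place of $z_1$. As $n\ge2$, the continuous function $h$ is holomorphic in each variable, so it is holomorphic on $\mathbb D^n$. Moreover $f=h$ on $K\cap\partial\mathbb D^n$. Hence, for each $\varepsilon>0$, the compact set

$$
\{z:|g(z)|\ge\varepsilon\}=\{z\in K:|f(z)-h(z)|\ge\varepsilon\}
$$

lies in $\mathbb D^n$. This says that $g(z)\to0$ as $z\to\partial\mathbb D^n$. $\qquad\blacksquare$

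## 4. Complements

Nothing in this section is needed for the proof above.

**The converse.** Suppose $f\in C(\overline{\mathbb D}^n)$ and $f=h+g$ a.e., where $h\in A^2_\vartheta$ and $g\to0$ at $\partial\mathbb D^n$. The function $h$ of the Theorem does lie in $A^2_\vartheta$, since it is a uniform limit of Taylor polynomials of its dilates.

For a holomorphic polynomial $p$ we have $hp\in A^2_\vartheta$, so $H_fp=(I-P)(gp)$. To see that $H_f$ is compact, it therefore suffices to show that multiplication by $g$ is compact from $A^2_\vartheta$ to $L^2(\vartheta)$. Given $\varepsilon>0$, choose a compact set $M\subset\mathbb D^n$ outside which $|g|\le\varepsilon$ a.e. Multiplication by $g\mathbf 1_M\in L^2(\vartheta)$ is compact by (3) and Montel's theorem. Multiplication by $g-g\mathbf 1_M$ has norm at most $\varepsilon$. The claim follows.

**A test on $n$ sequences.** Compactness was used only in (4), where convergence along a subsequence is enough. So, for $n\ge2$ and $f\in C(\overline{\mathbb D}^n)$,

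$$
H_f\text{ is compact}\iff\liminf_{k\to\infty}\frac{\|H_fz_j^k\|}{\|z_j^k\|}=0\quad\text{for } j=1,\dots,n .
$$

**The function $g$ can be chosen continuous.** The function equal to $f-h$ on $K$ and to $0$ on $\partial\mathbb D^n$ is well defined by Step 3. It is continuous on the union of these two closed sets. Any Tietze extension of it to $\overline{\mathbb D}^n$ can serve as $g$.

**The product hypothesis cannot be dropped.** Let $n=2$, and let $d\vartheta(r\cdot\zeta)=d\mu(r)\,d\sigma(\zeta)$, where

$$
\int\varphi\,d\mu=\frac12\int_0^1\varphi(t,t)\,dt+\int_0^1\varphi(t,0)(1-t)\,dt .
$$

This is a probability measure with $\mu([b,1)^2)>0$ for all $0<b<1$. Take $f(z)=|z_1|-|z_2|$. The functions $fz_1^kz_2^l$ are pairwise orthogonal, they vanish a.e. when $l>0$, and

$$
\frac{\|fz_1^k\|^2}{\|z_1^k\|^2}\le\frac{2(2k+1)}{(2k+3)(2k+4)}\longrightarrow0 .
$$

So multiplication by $f$ is compact from $A^2_\vartheta$ to $L^2(\vartheta)$, and hence $H_f$ is compact.

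If $f=h+g$ as in the Theorem, averaging over the torus $r\cdot\mathbb T^2$ would give $r_1-r_2=h(0)+o(1)$ as $r_1\to1$, for $r$ outside a $\mu$-null set. The diagonal would then force $h(0)=0$, and the axis $r_2=0$ would force $h(0)=1$. So no such decomposition exists.
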